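# A short proof of Macdonald's norm formula in type A

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the norm formula for the Macdonald polynomials of type $A_{n-1}$ directly from their defining triangularity and orthogonality. The proof consists of one partial fraction expansion in one variable and one product expanded in two ways. It uses no difference operators, Pieri rules, Hecke algebras or Cauchy identity. The Cauchy identity with its explicit coefficients, which Mimachi's short proof assumes, follows as a corollary.

## 1. The theorem and its known proofs

Fix $0<q<1$ and $t=q^k$, where $k$ is a positive integer, and write $(z;q)_k=\prod_{r=0}^{k-1}(1-q^rz)$. For symmetric polynomials $f,g$ in $x_1,\dots,x_n$ put

$$
\langle f,g\rangle_n=\frac1{n!}\operatorname{CT}\big(f\,\bar g\,\Delta_n\big),
\qquad
\Delta_n=\prod_{i\ne j}(x_i/x_j;q)_k .
$$

Here $\bar g(x)=g(x_1^{-1},\dots,x_n^{-1})$ and $\operatorname{CT}$ is the constant term. This bilinear form is symmetric because $\bar\Delta_n=\Delta_n$.

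Let $m_\lambda$ be the monomial symmetric polynomials and $<$ the dominance order. The Macdonald polynomials $P_\lambda=P_\lambda^{(n)}$, indexed by partitions with at most $n$ parts, are defined by

$$
P_\lambda=m_\lambda+\sum_{\mu<\lambda}u_{\lambda\mu}m_\mu,
\qquad
\langle P_\lambda,P_\mu\rangle_n=0\quad(\lambda\neq\mu).
\tag{1}
$$

As in [Mi], we start from this definition. Put $N_n(\lambda)=\langle P_\lambda,P_\lambda\rangle_n$.

**Theorem.** For every $n\ge1$ and every partition $\lambda$ with at most $n$ parts,

$$
N_n(\lambda)=\prod_{1\le i<j\le n}\ \prod_{r=1}^{k-1}
\frac{1-q^{\lambda_i-\lambda_j+r}\,t^{j-i}}{1-q^{\lambda_i-\lambda_j-r}\,t^{j-i}} .
$$

### Previous proofs

The main known proofs rest on the following tools.

| Proof | Main tools |
|---|---|
| Macdonald [Ma, VI.6, VI.9]; see also [LV] | Difference operators and the explicit Pieri rule |
| Cherednik [Che]; see [CR] for a recent type A account | Double affine Hecke algebras and shift operators |
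| Etingof and Kirillov [EK] | Quantum group intertwiners and the Shapovalov determinant |
| Chalykh [Cha]; Chalykh and Etingof [CE] | Baker–Akhiezer eigenfunctions of the difference operators |
| Mimachi [Mi] | The explicit Cauchy identity, multiple residues and asymptotics |

The Hecke algebra and Baker–Akhiezer methods also cover other root systems, which we do not treat. The case $\lambda=0$ has short elementary proofs [St, KN, Ca].

For general $\lambda$, the shortest proof I know is Mimachi's. It quotes the Cauchy identity

$$
\prod_{i,j}\frac1{(x_iy_j;q)_k}=\sum_\lambda b_\lambda P_\lambda(x)P_\lambda(y)
\tag{2}
$$

together with the explicit value of $b_\lambda$, and then computes the product $b_\lambda N_n(\lambda)$. But the value of $b_\lambda$ is itself a norm formula, for a second scalar product. In [Ma, Chapter VI] it is reached only after developing the difference operators, the specialization formula and the Pieri rule. One must also prove that the two scalar products give the same polynomials.

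### What is new

The contribution is a proof that uses no property of $P_\lambda$ beyond (1) and quotes no other result. It is given in full in Section 2.

The new step is to discard (2). We take the product on its left side with $n$ variables $x$ and $n-1$ variables $y$, expand it into monomials in the two obvious ways, and pair both expansions with $P_\lambda^{(n)}(x)P_\lambda^{(n-1)}(y)$. One term survives on each side. This gives $N_n(\lambda)/N_{n-1}(\lambda)$, and the theorem follows by induction.

Two ideas are borrowed.

- The lemma in §2.2 is a version, for the symmetric weight $\Delta_n$, of Cai's $q$-Dyson orthogonality relation [Ca]. We prove it by his partial fraction method; see [KLW, Zh, HJZ] for related results. The symmetry of the weight reduces the calculation to a few lines. The product $c_n(\lambda)$ in the lemma is also the outcome of Mimachi's residue calculation.
- Evaluating an expression in $n$ and $n-1$ variables in two ways is the pattern of Anderson's proof of the Selberg integral [An]. Rains [Ra] uses related adjoint integral operators for elliptic biorthogonal functions. Those arguments start from a multivariate beta integral, which is not needed here.

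## 2. The proof

We write $\prec$ for the lexicographic order on partitions. It is a total order, and $\mu<\lambda$ implies $\mu\prec\lambda$. The phrase "$m_\lambda+$ lower terms" means $m_\lambda$ plus a linear combination of the $m_\mu$ with $\mu\prec\lambda$.

### 2.1. Two consequences of the definition

By (1), $m_\mu$ equals $P_\mu$ plus a combination of the $P_\nu$ with $\nu<\mu$. Hence

$$
\langle m_\mu,P_\lambda\rangle_n=
\begin{cases}
0,&\mu\prec\lambda,\\
N_n(\lambda),&\mu=\lambda.
\end{cases}
\tag{3}
$$

Let $e=x_1\cdots x_n$ and $\lambda^+=(\lambda_1+1,\dots,\lambda_n+1)$. Every $\mu\le\lambda^+$ with at most $n$ parts has $\mu_n\ge1$, so $e$ divides $P_{\lambda^+}$. Now $eP_\lambda=m_{\lambda^+}+$ lower terms, and $P_{\lambda^+}/e=m_\lambda+$ lower terms. Since $\bar e=1/e$, equation (3) gives

$$
N_n(\lambda^+)=\langle eP_\lambda,P_{\lambda^+}\rangle_n
=\langle P_\lambda,P_{\lambda^+}/e\rangle_n=N_n(\lambda).
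\tag{4}
$$

### 2.2. A family with the opposite triangularity

Expand $\varphi(z)=1/(z;q)_k$ as a power series and in partial fractions:

$$
\varphi(z)=\sum_{d\ge0}\gamma_dz^d=\sum_{l=0}^{k-1}\frac{a_l}{1-q^lz}.
$$

Comparing coefficients in $(1-z)\varphi(z)=(1-tz)\varphi(qz)$ gives $(1-q^d)\gamma_d=(1-q^{d+k-1})\gamma_{d-1}$, with $\gamma_0=1$. Therefore

$$
\sum_{l}a_lq^{ld}=\gamma_d=\frac{(q^{d+1};q)_{k-1}}{(q;q)_{k-1}}
\qquad(d\ge0).
\tag{5}
$$

We will not need the values of the $a_l$.

In any number of variables, define symmetric polynomials $g_d$ and $g_\mu$ by

$$
\prod_i\varphi(x_iy)=\sum_{d\ge0}g_d(x)\,y^d,
\qquad g_\mu=g_{\mu_1}g_{\mu_2}\cdots .
$$

Setting one variable equal to $0$ in $g_\mu$ gives $g_\mu$ in the remaining variables.

**Lemma.** Let $f=m_\lambda+$ lower terms, in $n$ variables, and let $\mu$ be a partition with any number of parts. Then

$$
\langle g_\mu,f\rangle_n=
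\begin{cases}
0,&\mu\succ\lambda,\\
c_n(\lambda),&\mu=\lambda,
\end{cases}
\qquad\text{where}\quad
c_n(\lambda)=\prod_{i=1}^n\gamma_{\lambda_i+(n-i)k}.
\tag{6}
$$

*Proof.* We use induction on $n$. For $n=0$ we have $f=1$, and $g_\mu=0$ unless $\mu$ is empty, so the claim holds.

Let $n\ge1$ and $\mu\succeq\lambda$. Put $d=\mu_1\ge\lambda_1$ and $\mu^-=(\mu_2,\mu_3,\dots)$. As a rational function of $y$, the product $\prod_i\varphi(x_iy)$ vanishes at infinity and has simple poles at $y=q^{-l}/x_i$ for $0\le l<k$. Taking the coefficient of $y^d$ in its partial fraction expansion gives

$$
g_d(x)=\sum_{i=1}^n\sum_l a_l\,(q^lx_i)^d\prod_{j\ne i}\varphi(q^{-l}x_j/x_i).
$$

Multiply by $\Delta_n=\prod_{i\neq j}\varphi(x_i/x_j)^{-1}$. Writing $x^{(i)}$ for $x$ with $x_i$ omitted, we get

$$
g_d\,\Delta_n=\sum_{i=1}^n x_i^d\,\Delta_{n-1}(x^{(i)})\sum_l a_lq^{ld}\prod_{j\ne i}R_l(x_i/x_j),
\tag{7}
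$$

where

$$
R_l(z)=\frac{\varphi(q^{-l}/z)}{\varphi(z)\,\varphi(1/z)}
=\frac1{\varphi(z)}\prod_{s=1}^l\frac{t-q^sz}{1-q^sz}.
\tag{8}
$$

The second equality is the functional equation of $\varphi$ applied $l$ times. Since $l<k$, the denominators $1-q^sz$ cancel against $1/\varphi(z)=(z;q)_k$. So **$R_l$ is a polynomial, and $R_l(0)=t^l$.**

Multiply (7) by $g_{\mu^-}\bar f/n!$ and take the constant term. By symmetry, the $n$ values of $i$ contribute equally, so consider $i=1$.

Because $f$ has degree at most $d$ in $x_1$, the product $x_1^d\bar f$ is a polynomial in $x_1$. Its value at $x_1=0$ is $\bar f_d$, where $f_d$ is the coefficient of $x_1^d$ in $f$. All the other factors are also polynomials in $x_1$. We may therefore take the constant term in $x_1$ by setting $x_1=0$. Using (5), we obtain

$$
\langle g_\mu,f\rangle_n
=\Big(\sum_l a_lq^{ld}t^{l(n-1)}\Big)\langle g_{\mu^-},f_d\rangle_{n-1}
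=\gamma_{d+(n-1)k}\,\langle g_{\mu^-},f_d\rangle_{n-1}.
$$

If $d>\lambda_1$, then $f_d=0$. If $d=\lambda_1$, then $f_d=m_{\lambda^-}+$ lower terms and $\mu^-\succeq\lambda^-$, with equality exactly when $\mu=\lambda$. The induction hypothesis now gives (6). ∎

### 2.3. Proof of the theorem

By (5), for $m\ge k$,

$$
\frac{\gamma_m}{\gamma_{m-k}}=\prod_{r=1}^{k-1}\frac{1-q^{m+r}}{1-q^{m-r}}.
$$

So the theorem says that

$$
N_n(\lambda)=\prod_{1\le i<j\le n}
\frac{\gamma_{\lambda_i-\lambda_j+(j-i)k}}{\gamma_{\lambda_i-\lambda_j+(j-i-1)k}}.
\tag{9}
$$

We use induction on $n$. For $n=1$ both sides equal $1$. Let $n\ge2$. By (4), neither side changes when $1$ is added to every $\lambda_i$, so we may assume $\lambda_n=0$. Then $P_\lambda^{(n-1)}$ is defined as well.

Expand $\prod_{i=1}^n\prod_{j=1}^{n-1}\varphi(x_iy_j)$ first in monomials in $y$, and then in monomials in $x$. The terms of degree $|\lambda|$ in $x$ give the identity of finite sums

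$$
\sum_\mu g_\mu(x)\,m_\mu(y)=\sum_\mu m_\mu(x)\,g_\mu(y).
$$

Here $|\mu|=|\lambda|$, and $\mu$ has at most $n-1$ parts on the left and at most $n$ parts on the right. Pair with $P_\lambda^{(n)}$ in $x$ and with $P_\lambda^{(n-1)}$ in $y$:

$$
\sum_\mu\langle g_\mu,P_\lambda^{(n)}\rangle_n\,\langle m_\mu,P_\lambda^{(n-1)}\rangle_{n-1}
=\sum_\mu\langle m_\mu,P_\lambda^{(n)}\rangle_n\,\langle g_\mu,P_\lambda^{(n-1)}\rangle_{n-1}.
$$

On both sides, the terms with $\mu\prec\lambda$ vanish by (3), and those with $\mu\succ\lambda$ vanish by (6). What remains is

$$
c_n(\lambda)\,N_{n-1}(\lambda)=N_n(\lambda)\,c_{n-1}(\lambda).
$$

Since $\gamma_0=1$ and every $\gamma_d$ is positive,

$$
N_n(\lambda)=N_{n-1}(\lambda)\prod_{i=1}^{n-1}
\frac{\gamma_{\lambda_i+(n-i)k}}{\gamma_{\lambda_i+(n-i-1)k}}.
$$

The product consists of the factors of (9) with $j=n$. By induction, $N_{n-1}(\lambda)$ supplies those with $j<n$. This proves the theorem. ∎

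## 3. Two by-products

Nothing in this section is needed for the theorem.

### 3.1. The Cauchy identity

**Corollary.** With $n$ variables $x$ and $n$ variables $y$, identity (2) holds with $b_\lambda=c_n(\lambda)/N_n(\lambda)$.

*Proof.* Expand the left side of (2), degree by degree, as $\sum_{\lambda,\nu}B_{\lambda\nu}P_\lambda(x)P_\nu(y)$. Exchanging $x$ and $y$ shows that $B$ is symmetric. The left side also equals $\sum_\mu g_\mu(x)m_\mu(y)$, so

$$
B_{\lambda\nu}N_n(\lambda)N_n(\nu)=\sum_\mu\langle g_\mu,P_\lambda\rangle_n\langle m_\mu,P_\nu\rangle_n .
$$

By (3) and (6), this sum is $0$ if $\nu\succ\lambda$ and is $c_n(\lambda)N_n(\lambda)$ if $\nu=\lambda$. The norms are nonzero by (9), so $B$ is diagonal with the stated entries. ∎

With (6) and (9), this is exactly the product formula for $b_\lambda$ used at the end of [Mi].

### 3.2. Arbitrary $t$

The same argument works for every real $0<t<1$. Take $\varphi(z)=(tz;q)_\infty/(z;q)_\infty$ and $\Delta_n=\prod_{i\ne j}\varphi(x_i/x_j)^{-1}$. Read $\operatorname{CT}$ as the mean over the unit torus, and define $P_\lambda$ by (1). Only the proof of the lemma needs further justification, because the sum over $l$ may now be infinite.

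The functional equation of $\varphi$ is unchanged, so (8) still holds. It gives

$$
a_l:=\lim_{z\to q^{-l}}(1-q^lz)\varphi(z)
=\frac{(t;q)_\infty}{(q;q)_\infty}\,\frac{(q/t;q)_l}{(q;q)_l}\,t^l .
$$

By the $q$-binomial theorem, $\sum_l \frac{(a;q)_l}{(q;q)_l}z^l=\frac{(az;q)_\infty}{(z;q)_\infty}$ for $|z|<1$, we have

$$
G(u):=\sum_{l\ge0}a_lu^l=\frac{(t;q)_\infty\,(qu;q)_\infty}{(q;q)_\infty\,(tu;q)_\infty}
\qquad(|u|\le1).
$$

The series converges absolutely, and $G(1)=1$.

The product over $s$ in (8) is $O(t^l)$ uniformly for $|z|\le1$. This has two consequences.

1. Taking $|z|=q^{1/2}$ shows that $\varphi=O(t^l)$ on the circle of radius $q^{-l-1/2}$. For distinct $x_i$ of modulus $1$, the integrals of $y^{-d-1}\prod_i\varphi(x_iy)$ over these circles therefore tend to $0$. The residue theorem gives (7), with the sum over all $l\ge0$.
2. The $R_l$ are holomorphic near the closed unit disc and uniformly bounded on it. So (7) may be integrated term by term, and in the terms with $i=1$ the mean over $x_1$ is again the value at $x_1=0$.

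Thus the lemma holds with $c_n(\lambda)=\prod_iG(q^{\lambda_i}t^{n-i})$. The induction of §2.3 then gives, with $v_{ij}=q^{\lambda_i-\lambda_j}t^{j-i}$,

$$
N_n(\lambda)=\prod_{i<j}\frac{G(v_{ij})}{G(v_{ij}/t)}
=\prod_{i<j}\frac{(v_{ij};q)_\infty\,(qv_{ij};q)_\infty}{(tv_{ij};q)_\infty\,(qv_{ij}/t;q)_\infty}.
$$

This is Macdonald's formula for general $t$.
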